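\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Pretty clean monomial ideals and non-standard polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Soleyman Jahan, a monomial ideal in $n$ variables is pretty clean exactly when its standard polarization is clean. We prove that this equivalence extends to all faithful polarizations if and only if $n\leq 3$. In that range the clean polarizations are those which preserve the arithmetic degree. We also prove that every polarization of an Artinian monomial ideal in at most four variables is clean, and that this fails in eight variables.
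\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field and $I\subset S=K[x_1,\ldots,x_n]$ a monomial ideal. A \emph{prime filtration} of $I$ is a chain of monomial ideals
\[
I=I_0\subset I_1\subset\ldots\subset I_r=S
\]
in which $I_k/I_{k-1}\cong S/P_k$ for prime ideals $P_k$. Following Dress \cite{D}, the ideal $I$ is \emph{clean} if the chain can be chosen with all $P_k$ minimal over $I$. Following Herzog and Popescu \cite{HP}, it is \emph{pretty clean} if the chain can be chosen so that $P_j\subsetneq P_k$ never holds for $j<k$. For a squarefree ideal, cleanness amounts to non-pure shellability of the associated simplicial complex \cite{D}.

The main theorem of Soleyman Jahan \cite[Theorem 3.10]{SJ} states that $I$ is pretty clean if and only if its standard polarization $I^p$ is clean. A monomial ideal usually has many other polarizations, that is, squarefree ideals $J\subset T$ such that $S/I$ is the quotient of $T/J$ by a regular sequence of differences of variables. This general notion is due to Yanagawa \cite{Y}, who calls $J$ \emph{faithful} if the sequence is also regular on the modules $\Ext^i_T(T/J,T)$. The standard polarization is faithful, and so is each polarization of a Cohen--Macaulay ideal. A clean polarization is necessarily faithful. So the natural question is whether Soleyman Jahan's theorem holds for all faithful polarizations.

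This is known for some special families. Yanagawa \cite{Y} proved that the box polarization of a strongly stable ideal is clean. Almousa, Fl{\o}ystad and Lohne \cite{AFL} proved that all polarizations of $(x_1,x_2,x_3)^d$ and of $(x_1,\ldots,x_n)^2$ are clean. For arbitrary Artinian ideals, Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} obtained the weaker conclusion that the associated complexes are constructible. They also point out that these complexes need not be shellable, by an example of Hall \cite{Hall}. That example lies in the $12$-dimensional cross-polytope, and so has $n=12$.

In this paper we determine exactly for which $n$ the theorem extends. If $n\leq3$, then $I$ is always pretty clean \cite[Theorem 1.10]{SJ}. We show in Theorem \ref{three} that in this case a polarization $J$ of $I$ is clean if and only if it is faithful, if and only if $J$ and $I$ have the same arithmetic degree. For each $n\geq 4$, Theorem \ref{counter} gives a pretty clean ideal with a faithful polarization which is not clean.

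For Artinian ideals one can go one variable further. By Theorem \ref{four}, every polarization of an Artinian monomial ideal in at most four variables is clean. More generally this holds for all $n$, provided the polarization is non-standard in at most four variables. Theorem \ref{eight} gives an Artinian counterexample with $n=8$. We do not settle the Artinian case for $n=5,6,7$.

In Section 1 we translate the problem into one about ample subsets of a product of $n$ finite sets. Section 2 contains the main tool, Proposition \ref{sandwich}: for $n=3$, two nested ample sets can be joined by a chain of ample sets growing by one element at a time. Sections 3 and 4 contain the positive results, and Section 5 the counterexamples.

\section{Polarizations and ample sets}

The material of this section is essentially known, and we prove it in the form needed later. Let $X_1,\ldots,X_n$ be disjoint nonempty finite sets of variables, $d_i=|X_i|$, and $T=K[X_1\cup\ldots\cup X_n]$. Let $\pi\colon T\to S$ send each variable of $X_i$ to $x_i$, and let $\Theta$ be a minimal system of generators of $\ker\pi$ consisting of differences of variables.

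\begin{Definition}
A squarefree monomial ideal $J\subset T$ is a \emph{polarization} of $I=\pi(J)$ if $\Theta$ is a regular sequence on $T/J$, equivalently, if $\Tor_i^T(T/J,S)=0$ for all $i>0$.
\end{Definition}

We assume $J\neq0$, and we regard $T$ as a polarization of $S$. Adjoining to some $X_i$ a variable which is not used by $J$ affects none of the properties we study.

Give the variables of $X_i$ the same $\mathbb Z^n$-degree as $x_i$. Write the Hilbert series of $T/J$ and $S/I$ as $\KK(J)/\prod_i(1-t_i)^{d_i}$ and $\KK(I)/\prod_i(1-t_i)$. By the Hilbert series criterion for regular sequences \cite{St},
\begin{equation}\label{hilb}
J\text{ is a polarization of }\pi(J)\iff \KK(J)=\KK(\pi(J)).
\end{equation}
Recall that $\KK(J)=\sum_G(-1)^{|G|}t^{\deg\operatorname{lcm}(G)}$, where $G$ runs over the subsets of any finite list of monomial generators.

We identify a monomial prime ideal with its set of variables, and call it \emph{rainbow} if it contains at most one variable from each $X_i$. The minimal primes of a polarization $J$ are rainbow, since the difference of two variables of $X_i$ is a nonzerodivisor on $T/J$.

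For an ordering $Q_1,\ldots,Q_r$ of the minimal primes of a squarefree ideal $J$, put
\[
R_k=\{v:\ Q_l\setminus Q_k=\{v\}\text{ for some }l<k\}.
\]
The ordering is a \emph{shelling} if $Q_j$ contains a variable of $R_k$ whenever $j<k$. This is the usual definition, written for the complements of the facets. Thus $J$ is clean if and only if it has a shelling \cite{D}. In that case it has a shelling along which the heights do not decrease \cite[Lemma 2.6]{BW}.

The next statement adapts \cite[Proposition 3.9]{SJ} and an argument in \cite[Section 4]{Y}.

\begin{Proposition}\label{down}
Let $Q_1,\ldots,Q_r$ be a shelling of $J$ by rainbow primes. Then each $J_k=Q_1\cap\ldots\cap Q_k$ is a polarization of $\pi(J_k)$, and $\pi(J)$ is pretty clean. In particular, a monomial ideal which has a clean polarization is pretty clean.
\end{Proposition}

\begin{proof}
Put $J_0=T$ and $u_k=\prod_{v\in R_k}v$. Then $J_{k-1}=(J_k,u_k)$ and $J_k:u_k=Q_k$, which gives exact sequences
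\[
0\to T/Q_k\to T/J_k\to T/J_{k-1}\to 0.
\]
Since $Q_k$ is rainbow, $\Theta$ is regular on $T/Q_k$. By induction it is regular on each $T/J_k$, and the sequences remain exact modulo $\Theta$. Hence $\pi(J_r)\subset\ldots\subset\pi(J_0)$ is a prime filtration with primes $\pi(Q_r),\ldots,\pi(Q_1)$. The primes $Q_k$ and $\pi(Q_k)$ have the same height. So a shelling with non-decreasing heights yields a pretty clean filtration.
\end{proof}

Let $\Pi=X_1\times\cdots\times X_n$. For $c\in\Pi$ let $P_c=(c_1,\ldots,c_n)$, and for $D\subseteq\Pi$ let $J_D=\bigcap_{c\in D}P_c$. Thus $J_\Pi$ is the complete intersection $\cc=(m_1,\ldots,m_n)$, where $m_i=\prod_{v\in X_i}v$.

A \emph{box} is a product $B=B_1\times\cdots\times B_n$ of nonempty sets $B_i\subseteq X_i$. Its \emph{type} is $(|B_1|-1,\ldots,|B_n|-1)$. Let $\Sigma(D)\subset\mathbb N^n$ be the set of types of boxes contained in $D$. It is closed under decreasing coordinates. We put $\Omega=\Sigma(\Pi)$, so that $|\Omega|=|\Pi|$.

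For $q\in X_2\times\cdots\times X_n$, the \emph{fiber} of $D$ over $q$ is $D(q)=\{v\in X_1: (v,q)\in D\}$. Let $D^{[k]}=\{q:|D(q)|\geq k\}$. A box in $D$ with $|B_1|=k$ projects to a box in $D^{[k]}$. Hence, by induction on $n$,
\begin{equation}\label{count}
|\Sigma(D)|\leq\sum_{k\geq1}|\Sigma(D^{[k]})|\leq\sum_{k\geq1}|D^{[k]}|=|D|.
\end{equation}

\begin{Definition}
The set $D$ is \emph{ample} if $|\Sigma(D)|=|D|$.
\end{Definition}

When all $d_i=2$, these are the ample or lopsided sets of Dress and Lawrence. Chepoi and Maat \cite{CM} study ample sets in general products, starting from a different definition. Combinatorial forms of the next lemma appear there, and algebraic forms in \cite{AFL,FGM}.

For distinct $c,c'\in\Pi$, a \emph{step from $c$ towards $c'$} is an element obtained from $c$ by replacing one entry $c_i\neq c'_i$ by $c'_i$.

\begin{Lemma}\label{ample}
Let $D\subseteq\Pi$.
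\begin{enumerate}
\item[(a)] $D$ is ample if and only if $\Pi\setminus D$ is ample.
\item[(b)] A nonempty $D$ is ample if and only if $T/J_D$ is Cohen--Macaulay, if and only if $J_D$ is a polarization. In this case $\Sigma(D)=\{a\in\mathbb N^n: x^a\notin\pi(J_D)\}$.
\item[(c)] If $D$ is ample, then so is each $D^{[k]}$.
\item[(d)] If $D$ is ample and $c,c'\in D$ are distinct, then some step from $c$ towards $c'$ lies in $D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\omega$ be the type of $\Pi$. A squarefree monomial outside $\cc$ is the product of the variables not occurring in some box $B$. It lies in $J_D$ exactly when $B\cap D=\emptyset$. Therefore
\begin{equation}\label{std}
x^a\notin\pi(J_D)\iff a\in\Omega\ \text{ and }\ \omega-a\notin\Sigma(\Pi\setminus D),
\end{equation}
and $S/\pi(J_D)$ has length $|\Pi|-|\Sigma(\Pi\setminus D)|$.

Let $D\neq\emptyset$. Then $\Theta$ is a linear system of parameters of $T/J_D$, and this ring has multiplicity $|D|$. So $T/J_D$ is Cohen--Macaulay if and only if $\Theta$ is regular on it, if and only if the above length is $|D|$. The last condition says that $\Pi\setminus D$ is ample.

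If also $D\neq\Pi$, then $J_D$ and $J_{\Pi\setminus D}$ are linked by $\cc$, so one is Cohen--Macaulay if and only if the other is \cite{PS}. As $\emptyset$ and $\Pi$ are ample, this proves (a) and the equivalences in (b). Boxes of types $a$ and $\omega-a$ always meet. So by \eqref{std} the set $\Sigma(D)$ is contained in $\{a:x^a\notin\pi(J_D)\}$, and for ample $D$ both have $|D|$ elements.

Part (c) follows from \eqref{count}. For (d), localize $T/J_D$ at $P_c+P_{c'}$. The minimal primes which survive are the $P_e$ with $e\in D$ and $e_i\in\{c_i,c'_i\}$ for all $i$. A Cohen--Macaulay local ring is connected in codimension one \cite{Ha}. Hence one such $e$ differs from $c$ in exactly one entry.
\end{proof}

For $c\in D$ let $L_i(c)$ be the set of $v\in X_i$ such that replacing $c_i$ by $v$ gives an element of $D$. We call $c$ a \emph{corner} of $D$ if the box $\prod_iL_i(c)$ is contained in $D$. For subsets of a cube, the relation between corners and shellings is due to Chalopin, Chepoi, Moran and Warmuth \cite{CCMW}.

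\begin{Lemma}\label{corner}
Let $c\in D\subseteq\Pi$.
\begin{enumerate}
\item[(a)] If $D$ is ample and $c$ is a corner, then $D\setminus\{c\}$ is ample.
\item[(b)] If $D\setminus\{c\}$ is ample and $c'\notin D$, then some step from $c$ towards $c'$ lies outside $D$.
\item[(c)] An ordering of $D$ gives a shelling of $J_D$ if and only if all its initial segments are ample.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Each box in $D$ containing $c$ lies in $B=\prod_iL_i(c)$. Each proper sub-box of $B$ has the same type as a sub-box avoiding $c$. So deleting $c$ removes at most one element from $\Sigma(D)$, and we conclude by \eqref{count}.

(b) Apply Lemma \ref{ample}(d) to the complement of $D\setminus\{c\}$.

(c) Necessity follows from Proposition \ref{down} and Lemma \ref{ample}(b). Sufficiency follows from Lemma \ref{ample}(d).
\end{proof}

To treat ideals which are not Artinian, we put $V(J)=\{c\in\Pi: J\subseteq P_c\}$. If $J$ is squarefree and its minimal primes $Q$ are rainbow, then
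\begin{equation}\label{closure}
J+\cc=\bigcap_Q(Q+\cc)=J_{V(J)}.
\end{equation}

\begin{Lemma}\label{V}
Let $J$ be a polarization of $I$. Then $J:m_i$ is a polarization of $I:x_i^{d_i}=I:x_i^\infty$. Moreover $V(J)$ is ample, and $\Sigma(V(J))=\{a\in\Omega:x^a\notin I\}$.
\end{Lemma}

\begin{proof}
The ideals $J:m_i$ and $I:x_i^{d_i}$ arise by setting the variables of $X_i$, respectively $x_i$, equal to $1$ in the generators. So $\pi$ maps the first onto the second, and both have $\KK$-polynomial $\KK(J)|_{t_i=1}$. The first claim follows from \eqref{hilb}. We also get
\[
\KK(J+(m_i))=\KK(J)-t_i^{d_i}\,\KK(J)|_{t_i=1}=\KK(I+(x_i^{d_i})).
\]
Thus $J+(m_i)$ is a polarization of $I+(x_i^{d_i})$. Repeating this, we see that $J+\cc$ is a polarization of $I+\pi(\cc)$. Now use \eqref{closure} and Lemma \ref{ample}(b).
\end{proof}

\section{Ample sets in products of three sets}

In this section $\Pi=X\times Y\times Z$, and $D(y,z)\subseteq X$ denotes the fiber over $(y,z)$. We call $F\subseteq Y\times Z$ a \emph{Ferrers set} if $(y,z),(y',z')\in F$ implies that $(y,z')\in F$ or $(y',z)\in F$. For $(y,z)\in F$ we put
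\[
R_F(y,z)=\{y':(y',z)\in F\}\times\{z':(y,z')\in F\}.
\]
The rows of a Ferrers set are totally ordered by inclusion, and so are its columns. Hence
\begin{equation}\label{shrink}
(y',z')\in R_F(y,z)\setminus F\ \Longrightarrow\ R_F(y',z),\,R_F(y,z')\subsetneq R_F(y,z).
\end{equation}

\begin{Lemma}\label{fibers}
Let $D\subseteq X\times Y\times Z$ be ample.
\begin{enumerate}
\item[(a)] If $y=y'$ or $z=z'$, then $D(y,z)$ and $D(y',z')$ are comparable under inclusion.
\item[(b)] If $A=D(y,z)$ and $B=D(y',z')$ are incomparable, then one of $D(y,z')$, $D(y',z)$ contains $A\cup B$, and the other is contained in $A\cap B$.
\item[(c)] Among the fibers over a nonempty rectangle $Y'\times Z'$ there is one which is contained in all the others.
\item[(d)] If $\UU$ is a family of subsets of $X$ closed under taking supersets, then $\{(y,z):D(y,z)\in\UU\}$ is a Ferrers set.
\end{enumerate}
\end{Lemma}

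\begin{proof}
We use Lemma \ref{ample}(d) for $D$ and for its complement. Write $A=D(y,z)$, $B=D(y',z')$, $A'=D(y,z')$ and $B'=D(y',z)$.

Suppose there are $a\in A\setminus B$ and $b\in B\setminus A$. If $y=y'$ or $z=z'$, then no step from $(a,y,z)$ towards $(b,y',z')$ lies in $D$. This proves (a).

In (b), each of $A',B'$ is comparable with both $A$ and $B$. So it contains $A\cup B$ or is contained in $A\cap B$. If both are contained in $A\cap B$, then again no step from $(a,y,z)$ towards $(b,y',z')$ lies in $D$. If both contain $A\cup B$, then no step from $(b,y,z)$ towards $(a,y',z')$ lies in $\Pi\setminus D$. This proves (b).

By (b), an inclusion-minimal fiber over a rectangle is comparable with all fibers over that rectangle. This gives (c).

For (d), suppose that $A,B\in\UU$ and $A',B'\notin\UU$. By (a), both $A'$ and $B'$ are proper subsets of $A$ and of $B$. Then (b) shows that $A,B$ are comparable, and also that $A',B'$ are comparable. So there exists $x\in(A\cap B)\setminus(A'\cup B')$. No step from $(x,y,z)$ towards $(x,y',z')$ lies in $D$, a contradiction.
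\end{proof}

The following result is the key to Sections 3 and 4. It is similar in spirit to the theorem of Felsner and Weil \cite{FW} that inclusion and single-step inclusion agree for the higher Bruhat order $B(n,2)$, but we do not use their theorem.

\begin{Proposition}\label{sandwich}
Let $C\subsetneq D$ be ample subsets of $X\times Y\times Z$. Then $D$ has a corner which does not belong to $C$.
\end{Proposition}

\begin{proof}
For $P\subseteq X$ put
\[
F_P=\{(y,z):D(y,z)\not\subseteq P\},\qquad G_P=\{(y,z):C(y,z)\not\subseteq P\}.
\]
These are Ferrers sets by Lemma \ref{fibers}(d), and $G_P\subseteq F_P$. Call a triple $(P,y,z)$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $(y,z)\in F_P\setminus G_P$, and
\item[(ii)] $P\subseteq D(y',z')$ for all $(y',z')\in F_P\cap R_{F_P}(y,z)$.
\end{enumerate}

\emph{Step 1. If an admissible triple exists, then $D$ has a corner outside $C$.}

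Choose an admissible triple with $|P|$ maximal, and subject to this with $R=R_{F_P}(y,z)$ of minimal size. Suppose that $(y',z')\in R\setminus F_P$. Neither $(y,z)$ nor $(y',z')$ lies in the Ferrers set $G_P$. So one of $(y',z)$, $(y,z')$ lies in $F_P\setminus G_P$. By \eqref{shrink} it gives an admissible triple with the same $P$ and a smaller rectangle, which is impossible. Hence $R\subseteq F_P$.

Let $P'$ be the smallest fiber of $D$ over $R$. By (ii) and $R\subseteq F_P$ we have $P\subsetneq P'$. If $D(y,z)\neq P'$, then $(y,z)\in F_{P'}\setminus G_{P'}$ and $R_{F_{P'}}(y,z)\subseteq R$. Then $(P',y,z)$ is admissible, contrary to the choice of $P$. Thus $D(y,z)=P'$.

Take $x\in P'\setminus P$ and put $c=(x,y,z)$. Then $c\in D\setminus C$, $L_1(c)=P'$ and $L_2(c)\times L_3(c)\subseteq R$. Since $P'\times R\subseteq D$, the element $c$ is a corner.

\medskip
\emph{Step 2. Either $D$ has a corner outside $C$, or an admissible triple exists.}

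Let $k$ be the least cardinality of a fiber of $D$ which differs from the corresponding fiber of $C$. Let $F$ be the Ferrers set $D^{[k]}$. Among the pairs $(y,z)$ with $|D(y,z)|=k$ and $C(y,z)\neq D(y,z)$, choose one with $R=R_F(y,z)$ of minimal size. Put $Q=D(y,z)$.

\smallskip
\emph{Case 1: $R\subseteq F$.} The smallest fiber of $D$ over $R$ is contained in $Q$ and has at least $k$ elements. So $Q\times R\subseteq D$.

Let $A$ be the largest fiber of the form $D(y',z)$ which is properly contained in $Q$, and let $B$ be the largest such fiber of the form $D(y,z')$. In each case we take the empty set if there is no such fiber. By the choice of $k$, these fibers agree with the corresponding fibers of $C$. We claim that
\[
A\cup B\cup C(y,z)\neq Q.
\]
If $A$ and $B$ are comparable, then by Lemma \ref{fibers}(a) for $C$ the three sets form a chain of proper subsets of $Q$, and the claim holds. Suppose that $A=D(y',z)$ and $B=D(y,z')$ are incomparable. Lemma \ref{fibers}(b) for $D$ gives $C(y',z')\subseteq D(y',z')\subseteq A\cap B$. The same lemma for $C$ then gives $A\cup B\subseteq C(y,z)$, and the claim holds again.

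Take $x\in Q$ outside $A\cup B\cup C(y,z)$, and put $c=(x,y,z)\in D\setminus C$. A fiber $D(y',z)$ or $D(y,z')$ which contains $x$ is not properly contained in $Q$, so it contains $Q$. Hence $L_2(c)\times L_3(c)\subseteq R$, and $c$ is a corner.

\smallskip
\emph{Case 2: there exists $(y',z')\in R\setminus F$.} Both $D(y',z)$ and $D(y,z')$ contain $Q$. One of them equals $Q$, since $D^{[k+1]}$ is a Ferrers set containing neither $(y,z)$ nor $(y',z')$. By symmetry we may assume that $D(y,z')=Q$. Then $D(y',z')\subsetneq Q$.

By \eqref{shrink} and the choice of $(y,z)$, we have $C(y,z')=Q$. On the other hand, $C(y,z)$ and $C(y',z')$ are proper subsets of $Q$. So Lemma \ref{fibers}(b) for $C$ shows that $C(y',z)$ is comparable with $Q$. Lemma \ref{fibers}(d), applied to $C$ and the supersets of $Q$, shows that $C(y',z)$ does not contain $Q$. Thus $C(y',z)\subsetneq Q$. Using \eqref{shrink} and the choice of $(y,z)$ once more, we get $D(y',z)\neq Q$. Therefore $(Q,y',z)$ satisfies (i).

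Suppose that it violates (ii). Then there is $(y'',z'')$ such that $(y'',z)$ and $(y',z'')$ lie in $F_Q$, and $D(y'',z'')$ is incomparable with $Q=D(y,z)$. By Lemma \ref{fibers}(b), one of $D(y'',z)$, $D(y,z'')$ is a proper subset of $Q$. It must be $D(y,z'')$, because $(y'',z)\in F_Q$. So $D(y,z'')$ and $D(y',z')$ are proper subsets of $Q$, while $D(y,z')$ and $D(y',z'')$ are not. This contradicts Lemma \ref{fibers}(d) for the family of sets which are not proper subsets of $Q$. Hence $(Q,y',z)$ is admissible.
\end{proof}

Removing corners one at a time by Lemma \ref{corner}(a), we obtain

\begin{Corollary}\label{chain}
Let $C\subseteq D$ be ample subsets of $X\times Y\times Z$. Then $D\setminus C$ has an ordering $e_1,\ldots,e_s$ such that $C\cup\{e_1,\ldots,e_k\}$ is ample for all $k$.
\end{Corollary}

\section{A characterization of clean polarizations in three variables}

Let $\mm=(x_1,\ldots,x_n)$ and $\tilde I=I:\mm^\infty$. The arithmetic degree of a monomial ideal is $\adeg(I)=\sum_P\mult_I(P)$. Here $P$ runs over the monomial primes, and $\mult_I(P)$ is the length of $H^0_P((S/I)_P)$. In particular $\mult_I(\mm)=\dim_K\tilde I/I$, and the arithmetic degree of a squarefree ideal is the number of its minimal primes.

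We begin with a lemma which holds for all $n$.

\begin{Lemma}\label{adeg}
Let $J$ be a polarization of $I$, and let $L$ be the intersection of the minimal primes of $J$ of height less than $n$ (so $L=T$ if there are none). Then $\adeg(J)\leq\adeg(I)$. If equality holds, then $L$ is a polarization of $\tilde I$.
\end{Lemma}

\begin{proof}
We may assume that each $X_i$ contains a variable not used by $J$. We have
\[
V(L)=\bigcup_iV(J:m_i)\qquad\text{and}\qquad\tilde I=\bigcap_i(I:x_i^{d_i}).
\]
So by Lemma \ref{V} the set $\Sigma(V(L))$ contains $A=\{a\in\Omega:x^a\notin\tilde I\}$. By \eqref{count} it follows that $|V(L)|\geq|A|$.

The exponent of each monomial in $\tilde I\setminus I$ lies in $\Omega$, because the generators of $I$ have $x_i$-degree less than $d_i$. Hence the number of minimal primes of $J$ of height $n$ is
\begin{equation}\label{top}
|V(J)|-|V(L)|\leq|\{a\in\Omega:x^a\notin I\}|-|A|=\mult_I(\mm).
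\end{equation}

Now let $P$ be any nonzero monomial prime of $S$. For all $i$ with $x_i\notin P$, set $x_i$ and the variables of $X_i$ equal to $1$. By Lemma \ref{V} we again obtain a polarization. Applied to it, \eqref{top} shows that $J$ has at most $\mult_I(P)$ minimal primes $Q$ with $\pi(Q)=P$. Summing over $P$ gives the inequality.

If $\adeg(J)=\adeg(I)$, then equality holds in \eqref{top}. So $V(L)$ is ample and $\Sigma(V(L))=A$. By \eqref{closure} and Lemma \ref{ample}(b), the ideal $L+\cc$ is a polarization of $\tilde I+\pi(\cc)$. The generators of $\pi(L)$ and of $\tilde I$ have $x_i$-degree less than $d_i$ for each $i$, whence $\pi(L)=\tilde I$. Modulo $(t_1^{d_1},\ldots,t_n^{d_n})$ we have
\[
\KK(L)\equiv\KK(L+\cc)=\KK(\tilde I+\pi(\cc))\equiv\KK(\tilde I).
\]
Both outer terms have $t_i$-degree less than $d_i$ for each $i$, so they are equal. Now apply \eqref{hilb}.
\end{proof}

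Let $G(J)$ be the graph on the variables of $T$ whose edges are the minimal primes of $J$ of height two. We can now prove our first main result.

\begin{Theorem}\label{three}
Let $I\subset K[x_1,\ldots,x_n]$ be a proper monomial ideal with $n\leq3$, and let $J\subset T$ be any polarization of $I$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $J$ is clean;
\item[(b)] $T/J$ is sequentially Cohen--Macaulay;
\item[(c)] $J$ is faithful;
\item[(d)] $\adeg(J)=\adeg(I)$;
\item[(e)] the complement of the graph $G(J)$ is chordal.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are known for all $n$. The first is \cite[Theorem 4.1]{HP}, the second is \cite[Lemma 2.8]{Y}, and the third is shown after \cite[Definition 2.4]{Y}. For the others we may adjoin variables and assume $n=3$.

Let $L$ be as in Lemma \ref{adeg}. Then $L=uL'$, where $u$ is the product of the variables which generate minimal primes of $J$, and $L'$ is the intersection of the minimal primes of height two. Thus $L'$ is the Alexander dual of the edge ideal of $G(J)$. An edge ideal has a linear resolution if and only if the complementary graph is chordal \cite{F}, if and only if it has linear quotients \cite{HHZ}. By Alexander duality \cite{ER}, condition (e) is therefore equivalent to $\pd T/L'\leq2$, and also to the existence of a shelling of $L'$. All three conditions hold trivially if $L'=T$.

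(d)$\Rightarrow$(e): We may assume $L'\neq T$. By Lemma \ref{adeg} we have $\pd T/L=\pd S/\tilde I$. This is at most $2$, since $S/\tilde I$ has positive depth. As $L\cong L'$, we get $\pd T/L'\leq2$.

(e)$\Rightarrow$(a): The minimal primes of height one, followed by a shelling of $L'$, form a shelling of $L$. So $L$ is a polarization by Proposition \ref{down}. By Lemma \ref{V}, the sets $C=V(L)\subseteq D=V(J)$ are ample. The minimal primes of $J$ of height three are the $P_e$ with $e\in D\setminus C$. Append them to the shelling of $L$ in the order $e_1,\ldots,e_s$ of Corollary \ref{chain}. We show that the result is a shelling of $J$.

Let $Q$ precede $P_{e_k}$. Define $c\in\Pi$ by letting $c_i$ be the variable of $Q$ in $X_i$ if there is one, and the $i$-th entry of $e_k$ otherwise. Then $c\in C\cup\{e_1,\ldots,e_{k-1}\}$. By Lemma \ref{ample}(d), some step $c'$ from $e_k$ towards $c$ also lies in $C\cup\{e_1,\ldots,e_{k-1}\}$. The new entry $v$ of $c'$ belongs to $Q$. Moreover $P_{c'}$ contains a minimal prime $Q'$ which precedes $P_{e_k}$. Since $Q'\not\subseteq P_{e_k}$, we have $Q'\setminus P_{e_k}=\{v\}$, as required.
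\end{proof}

The conditions of the theorem are not automatic.

\begin{Example}
Yanagawa \cite[Example 2.6]{Y} observed that
\[
J=(x_1x_2y_3,\ x_1x_2z_3,\ x_1y_2z_3,\ x_1z_2z_3,\ y_1y_2y_3,\ y_1y_2z_3,\ y_1z_2z_3)
\]
is a non-faithful polarization of an ideal of $K[x,y,z]$. Here $G(J)$ consists of the disjoint edges $\{x_1,y_1\}$ and $\{y_3,z_3\}$, so its complement has an induced $4$-cycle.
\end{Example}

\section{Polarizations of Artinian monomial ideals}

Suppose that $S/I$ is Artinian. Then $I$ is pretty clean, and each polarization $J$ of $I$ is Cohen--Macaulay of height $n$. By Lemma \ref{ample}(b) we have $J=J_D$ for an ample set $D$. The relative statement of Proposition \ref{sandwich} for three factors yields an absolute statement for four.

\begin{Proposition}\label{corner4}
If $n\leq4$, then every nonempty ample set $D\subseteq\Pi$ has a corner.
\end{Proposition}

\begin{proof}
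Adding one-element factors, we may assume $n=4$. Let $k$ be the least cardinality of a nonempty fiber of $D$. Then $D^{[k+1]}\subsetneq D^{[k]}=D^{[1]}$, and these are ample subsets of $X_2\times X_3\times X_4$ by Lemma \ref{ample}(c). By Proposition \ref{sandwich}, the set $D^{[k]}$ has a corner $q$ whose fiber $P=D(q)$ has exactly $k$ elements. Let $B\subseteq D^{[k]}$ be the box $\prod_iL_i(q)$, formed with respect to $D^{[k]}$.

We claim that $P\times B\subseteq D$. If not, choose $q'\in B$ with $P\not\subseteq D(q')$ which differs from $q$ in as few entries as possible. Take $v\in P\setminus D(q')$. Since $|D(q')|\geq k$, there is also $v'\in D(q')\setminus P$. Both $(v,q')$ and $(v',q)$ lie in $\Pi\setminus D$.

A step from $(v,q')$ towards $(v',q)$ is either $(v',q')$, or $(v,q'')$ with $q''\in B$ closer to $q$ than $q'$ is. All these steps lie in $D$. This contradicts Lemma \ref{ample}(d) for $\Pi\setminus D$, and proves the claim.

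For $v\in P$ and $c=(v,q)$ we have $\prod_iL_i(c)\subseteq P\times B$, because $D^{[1]}=D^{[k]}$. So $c$ is a corner of $D$.
\end{proof}

We call a polarization $J$ \emph{standard in $x_i$} if $X_i$ can be linearly ordered so that, for each minimal generator of $J$, the variables of $X_i$ dividing it form an initial segment. The polarization $I^p$ is standard in every variable.

\begin{Theorem}\label{four}
Let $I\subset K[x_1,\ldots,x_n]$ be an Artinian monomial ideal. If $n\leq4$, then every polarization of $I$ is clean. For arbitrary $n$, every polarization of $I$ which is standard in all but at most four variables is clean.
\end{Theorem}

\begin{proof}
Write the polarization as $J_D$ with $D$ ample. If $n\leq4$, then by Proposition \ref{corner4} and Lemma \ref{corner}(a) we can remove the elements of $D$ one at a time, keeping the set ample. By Lemma \ref{corner}(c) the reverse order is a shelling.

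If $J_D$ is standard in $x_i$, then $D$ is closed under decreasing the $i$-th entry. We prove by induction on $n$ that an ample set with this property for all but at most four indices has a shelling. Let $n>4$. We may assume that the property holds for $X_1=\{v_1<v_2<\ldots\}$. Then
\[
D=\bigcup_k\ \{v_k\}\times D^{[k]}.
\]
Each $D^{[k]}$ is ample and inherits the property for the other indices, so it has a shelling.

List the sets $\{v_k\}\times D^{[k]}$ by increasing $k$, each in a shelling order. The shelling condition holds for two elements with the same first entry. For $(v_j,q')$ and $(v_k,q)$ with $j<k$, it holds because $(v_j,q)$ belongs to $D$ and precedes $(v_k,q)$.
\end{proof}

A pure complex is \emph{extendably shellable} if every shelling of a subcomplex generated by facets can be continued to a shelling of the whole complex.

\begin{Corollary}
The complex of any polarization of an Artinian monomial ideal in at most three variables is extendably shellable. So is the join of the boundaries of at most four simplices.
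\end{Corollary}

\begin{proof}
By Lemma \ref{corner}(c), a partial shelling determines an ample set $C$. The first statement now follows from Corollary \ref{chain}. The join is the complex of $J_\Pi$ with $n\leq4$. Remove corners from the ample set $\Pi\setminus C$ one at a time, and pass to complements.
\end{proof}

\section{Faithful polarizations which are not clean}

Let $n=4$, and let $X_1,\ldots,X_4$ consist of the variables $a_j$, $b_j$, $c_j$, $d_j$ respectively, where $j\in\{0,1,2\}$. In this section these four letters denote only variables. We write elements of $\Pi$ as words, so that $1020$ stands for $(a_1,b_0,c_2,d_0)$. A \emph{rotation} is a cyclic shift of the four positions.

Consider the $24$ rainbow primes of height three obtained by placing one of the patterns
\begin{equation}\label{patterns}
101,\quad 111,\quad 121,\quad 211,\quad 221,\quad 102
\end{equation}
in three cyclically consecutive positions. Let $L$ be their intersection.

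\begin{Lemma}\label{L}
The ideal $L$ is clean.
\end{Lemma}

\begin{proof}
The table lists the primes $Q_k$, each with a subset $R_k'$ of $R_k$.
\[
\begin{array}{r|l|l||r|l|l}
k&Q_k&R'_k&k&Q_k&R'_k\\ \hline
1&a_1b_1c_1&\emptyset&13&a_2b_2c_1&a_1,b_1\\
2&a_1b_2c_1&b_1&14&b_1c_1d_1&a_1,a_2\\
3&a_1b_0c_1&b_1,b_2&15&b_2c_1d_1&a_1,a_2,b_1\\
4&a_1c_1d_1&b_0,b_1,b_2&16&a_2c_1d_0&a_1,b_1,b_2\\
5&a_1c_1d_2&b_0,b_1,b_2,d_1&17&a_2b_1d_1&a_1,c_1\\
6&a_1c_1d_0&b_0,b_1,b_2,d_1,d_2&18&a_2b_1d_2&a_1,c_1,d_1\\
7&a_1c_2d_1&c_1&19&b_1c_2d_1&a_1,a_2,c_1\\
8&a_1c_2d_2&c_1,d_1&20&b_1c_0d_1&a_1,a_2,c_1,c_2\\
9&a_1b_1d_1&c_1,c_2&21&a_0b_1d_1&a_1,a_2,c_0,c_1,c_2\\
10&a_1b_1d_2&c_1,c_2,d_1&22&b_1c_0d_2&a_1,a_2,d_1\\
11&a_1b_0c_2&c_1,d_1,d_2&23&b_2c_2d_1&a_1,b_1,c_1\\
12&a_2b_1c_1&a_1&24&a_0b_2d_1&b_1,c_1,c_2
\end{array}
\]
Every $Q_j$ with $j<k$ contains a variable of $R'_k$, so this is a shelling.
\end{proof}

By Proposition \ref{down} and Lemma \ref{V}, the ideal $L$ is a polarization and $C=V(L)$ is ample. The set $C$ consists of the words which, read cyclically, contain one of the patterns \eqref{patterns}.

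We list the other words. A word without the letter $1$ contains no pattern. A word with $1$ in two opposite positions contains one. Up to rotation, the pattern-free words with a single $1$ are $1000$, $1002$, $1200$, $1202$ and $1220$. Those with exactly two $1$'s, in adjacent positions, are $1100$ and $1120$. Hence $\Pi\setminus C$ is the disjoint union of
\begin{align*}
E&=\{\text{rotations of }1000,\ 1001,\ 1002\},\\
O&=\{0,2\}^4\cup\{\text{rotations of }1200,\ 1202,\ 1220,\ 1120\}.
\end{align*}
Thus $|E|=12$, $|O|=32$ and $|C|=37$. We put $D=C\cup E$, and we let $W\subset C$ be the set of rotations of $1020$, $1102$ and $1022$.

\begin{Lemma}\label{locked}
The set $D$ is ample. For each $e\in E$ there is a word $e^*\notin D$ such that all steps from $e$ towards $e^*$ lie in $E\cup W$. Each word of $W$ differs in one letter from a word of $E$.
\end{Lemma}

\begin{proof}
The set $O$ contains $\{0,2\}^4$ and all rotations of the boxes
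\begin{gather*}
\{0,1,2\}\times\{1,2\}\times\{2\}\times\{0\},\\
\{0,1,2\}\times\{2\}\times\{0,2\}\times\{0\},\\
\{0,1,2\}\times\{2\}\times\{0\}\times\{0,2\}.
\end{gather*}
So $\Sigma(O)$ contains $\{0,1\}^4$, the $4$ permutations of $(2,0,0,0)$ and the $12$ permutations of $(2,1,0,0)$. These are $32=|O|$ vectors. Hence $O$ is ample, and so is its complement $D$.

Up to rotation, the second claim is verified by the following table.
\[
\begin{array}{c|c|l}
e&e^*&\text{steps from $e$ towards $e^*$}\\ \hline
1000&1120&1100,\ 1020\\
1001&0000&0001,\ 1000\\
1002&1120&1102,\ 1022,\ 1000
\end{array}
\]
Finally, $1020$ differs in one letter from $1000$, while $1102$ and $1022$ differ in one letter from $1002$.
\end{proof}

By Lemma \ref{corner}(b), no set $D\setminus\{e\}$ with $e\in E$ is ample. So Proposition \ref{sandwich} fails for four factors. This shows that the bound on $n$ in Theorem \ref{three} is sharp, even for pretty clean ideals.

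\begin{Theorem}\label{counter}
For every $n\geq4$ there is a pretty clean monomial ideal $I\subset K[x_1,\ldots,x_n]$ with a polarization $J$ which is faithful and sequentially Cohen--Macaulay, but not clean.
\end{Theorem}

\begin{proof}
It suffices to treat $n=4$, since we may then adjoin unused variables. Put $J=L\cap J_E$ and $I=\pi(J)$. The minimal primes of $J$ are the $24$ primes of $L$ and the $12$ primes $P_e$ with $e\in E$. We have $V(J)=D$.

By \eqref{closure}, $J_C=L+\cc$ and $J_D=J+\cc$. Since $\cc\subseteq J_E$, we have $L\cap J_D=J$, and hence $J_C/J_D\cong L/J$. So there are exact sequences
\begin{gather*}
0\to L/J\to T/J_D\to T/J_C\to0,\\
0\to L/J\to T/J\to T/L\to0.
\end{gather*}
The rings $T/J_D$ and $T/J_C$ are Cohen--Macaulay of dimension $8$, with system of parameters $\Theta$. By the first sequence, the same holds for the nonzero module $L/J$. By Lemma \ref{L} and Proposition \ref{down}, the ring $T/L$ is Cohen--Macaulay of dimension $9$, and $\Theta$ is regular on it. The second sequence now shows that $T/J$ is sequentially Cohen--Macaulay and that $J$ is a polarization of $I$. It is faithful by \cite[Lemma 2.8]{Y}.

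The module $\pi(L)/I\cong(L/J)\otimes_TS$ has finite length, so it has a monomial filtration with all factors $S/\mm$. By Proposition \ref{down}, the ideal $\pi(L)$ has a pretty clean filtration. Joining the two filtrations shows that $I$ is pretty clean.

Suppose that $J$ is clean. A shelling with non-decreasing heights ends with $P_e$ for some $e\in E$. By Proposition \ref{down}, the intersection $J'$ of the other $35$ primes is a polarization. Then $V(J')=D\setminus\{e\}$ is ample by Lemma \ref{V}, a contradiction.
\end{proof}

Two copies of the same construction give an Artinian example.

\begin{Theorem}\label{eight}
For every $n\geq8$ there is an Artinian monomial ideal in $K[x_1,\ldots,x_n]$ with a polarization which is not clean.
\end{Theorem}

\begin{proof}
It suffices to treat $n=8$, since we may then add one-element factors. Let
\[
M=(C\times D)\cup(D\times C)\subset\Pi\times\Pi.
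\]
The set $\Sigma(M)$ contains $(\Sigma(C)\times\Sigma(D))\cup(\Sigma(D)\times\Sigma(C))$. As $\Sigma(C)\subseteq\Sigma(D)$, this union has $2|C||D|-|C|^2=|M|$ elements. So $M$ is ample, and $J_M$ is a polarization of an Artinian ideal in eight variables.

Let $N=(E\times W)\cup(W\times E)\cup(W\times W)\subseteq M$. We claim that for each $p\in N$ there is $p^*\notin M$ such that all steps from $p$ towards $p^*$ lie in $N$. We use Lemma \ref{locked}. For $p=(e,w)$ take $p^*=(e^*,w)$, and argue symmetrically for $p=(w,e)$. For $p=(w,w')$ take $p^*=(e,e')$, where $e,e'\in E$ differ in one letter from $w,w'$ respectively. The two steps are then $(e,w')$ and $(w,e')$. This proves the claim.

Suppose that $J_M$ has a shelling. Let $p$ be the last element of $N$ in it, and let $M'$ be the initial segment ending with $p$. By Lemma \ref{corner}(c), the set $M'\setminus\{p\}$ is ample. But $p^*\notin M'$, and all steps from $p$ towards $p^*$ lie in $N\subseteq M'$. This contradicts Lemma \ref{corner}(b).
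\end{proof}

\end{document}
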